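\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Self-sustained solitary waves for N-S-F]{Self-sustained solitary waves for the free boundary Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

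\begin{abstract}
We prove that a constant heat flux can sustain a solitary wave on a horizontal layer of viscous fluid. The fluid is two dimensional, obeys the incompressible Navier-Stokes-Fourier system, adheres to a flat bottom, and is subject to gravity, surface tension, and Marangoni stress. There is no moving source and no inclination. For every Prandtl number above $1$ and every Bond number other than $1/3$ we construct solitary waves close to the Korteweg-de Vries soliton, at small viscosity and with the heat flux near an explicit threshold. They are waves of elevation for weak surface tension and of depression for strong surface tension. For all but at most one Bond number they exist for an open set of viscosities and heat fluxes. In the case of strong surface tension the construction is uniform in the viscosity, and the waves converge to solitary waves of the Euler equations as it vanishes.
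\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}
Consider a two dimensional layer of viscous, incompressible, heat-conducting liquid of unit density. It rests on a flat rigid bottom of fixed temperature and is open to the atmosphere above. Let $b$ be its depth at rest, $g$ the strength of gravity, $\tilde\mu$ the viscosity, and $\kappa$ the thermal diffusivity. A heat flux $h>0$, constant in space and time, enters through the free surface. We assume that the surface tension $\varsigma$ is positive, and that it is affine and decreasing in the temperature near the equilibrium surface temperature. This is the model of Choi and Tice \cite{CT}, with Newtonian stress, Fourier's law, no applied force or stress, and a constant heat source.

We measure length, velocity, and temperature in units of $b$, $\sqrt{gb}$, and $hb/\kappa$. Four parameters remain:
\begin{equation}
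\mu=\frac{\tilde\mu}{\sqrt{gb^3}},\qquad \Pra=\frac{\tilde\mu}{\kappa},\qquad \beta=\frac{\varsigma}{gb^2},\qquad \h=\frac{\abs{\varsigma'}h}{\kappa gb}.
\end{equation}
They are the dimensionless viscosity, the Prandtl number, the Bond number, and the dimensionless heat flux. Here $\varsigma$ is evaluated at the equilibrium surface temperature. The fluid occupies $\Omega=\{0<y<1+\eta(x,t)\}$, with upper boundary $\Sigma$, and its velocity $U$, pressure $P$, and temperature $\theta$ satisfy
\begin{equation}\label{nsf}
\begin{cases}
\partial_tU+U\cdot\nabla U-\mu\Delta U+\nabla P=-e_2,\quad \dv U=0&\text{in }\Omega\\
\partial_t\theta+U\cdot\nabla\theta=\mu\Pra^{-1}\Delta\theta&\text{in }\Omega\\
(-PI+\mu\mathbb{D}U)n=\sigma(\theta)Hn+\nabla_\Sigma[\sigma(\theta)]&\text{on }\Sigma\\
\partial_t\eta=U\cdot(-\eta_x,1),\quad \partial_n\theta=1&\text{on }\Sigma\\
U=0,\quad\theta=0&\text{on }\{y=0\}.
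\end{cases}
\end{equation}
Here $\mathbb{D}U=\nabla U+(\nabla U)^t$, $n$ is the outward normal, $H=\eta_{xx}(1+\eta_x^2)^{-3/2}$, and $\sigma(\theta)=\beta-\h(\theta-1)$ near $\theta=1$. The rest state is $(U,P,\theta,\eta)=(0,1-y,y,0)$.

\subsection{Traveling waves}
A \emph{solitary wave} of speed $c>0$ is a solution to \eqref{nsf} that depends on $(x,t)$ only through $x\pm ct$, has $\eta\not\equiv0$, and approaches the rest state as $\abs{x}\to\infty$. The two signs are exchanged by reflection, and we use $x+ct$.

Inviscid solitary waves are a classical subject. With surface tension, Amick and Kirchg\"assner \cite{AK} constructed small waves of depression for $\beta>1/3$. For $\beta<1/3$ the Korteweg-de Vries (KdV) soliton resonates with capillary ripples, and the corresponding Euler solutions carry periodic tails \cite{Beale,IK}. Sun \cite{Sun} proved that for $\beta$ near $1/3$ the tails cannot vanish.

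A viscous wave needs a supply of energy. Leoni and Tice \cite{LT} began the existence theory by supplying it through a force or stress that travels with the wave. Banihashemi and Nguyen \cite{BN} constructed large periodic waves in this way, and Choi and Tice \cite{CT} showed that a small traveling heat source also suffices. In these results the speed is that of the source, and the wave disappears with it. Waves without a traveling source are known on inclined planes, where gravity drives the flow: see the bores of Stevenson and Tice \cite{ST} and the periodic roll waves of Abraham and Wheeler \cite{AW}.

Physicists have long held that uniform heating can sustain waves on a horizontal layer. A layer heated from above has an oscillatory Marangoni instability \cite{LC,GV}, and Weidman, Linde, and Velarde \cite{WLV} reported solitary wave behavior in experiments on Marangoni-B\'enard convection. Velarde and his collaborators derived dissipative KdV equations for these waves by formal expansions \cite{CV,GaV}. For a no-slip bottom the formal theory balances friction in the bottom boundary layer against the work of the Marangoni stress; see \cite{VR,NVC}. That mechanism, and the resulting kind of threshold, are due to those authors. The mathematical literature on heated layers treats periodic patterns \cite{INTY} and thin film models \cite{BHJ,HJ}. We know of no previous construction of a solitary wave for \eqref{nsf}.

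In this paper we construct such waves. We also show that for $\beta>1/3$ they survive the vanishing viscosity limit, despite the boundary layers at the bottom and at the surface. Thus inviscid solitary waves arise as limits of viscous ones without any force being tailored to the wave.

\subsection{Reformulation in a fixed coordinate system}
We pass to the frame of the wave and set
\begin{equation}
\nu=\mu/c,\qquad \g=c^{-2},\qquad M=\g\h,\qquad\rho=\sqrt{\Pra},\qquad (u,v)=e_1+U/c,\qquad P=1-y+c^2p.
\end{equation}
Following von Mises and Dubreil-Jacotin, we use the stream function $z\in[0,1]$ of $(u,v)$ as the vertical coordinate. We write $y=z+Y(x,z)$ and $\theta=z+\vartheta(x,z)$. From now on $\nabla$, $\dv$, and $\Delta$ refer to $(x,z)\in\R\times(0,1)$. Put $\eta=Y(\cdot,1)$, $\Theta=\vartheta(\cdot,1)$, $J=\sqrt{1+\eta_x^2}$, and
\begin{equation}
u=\frac1{1+Y_z},\qquad v=uY_x,\qquad q=\sqrt{u^2+v^2},\qquad
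A=\begin{pmatrix}1+Y_z&-Y_x\\-Y_x&u(1+Y_x^2)\end{pmatrix}.
\end{equation}
The material derivative becomes $u\partial_x$, the Laplacian becomes $u\dv(A\nabla\,\cdot)$, and the normal derivative on $\Sigma$ becomes $J^{-1}(A\nabla\,\cdot)_2$. Let $\omega$ be the clockwise vorticity of $(u,v)$. On $\Sigma$ the shear strain is $\omega+2qH$ and the normal strain is $-2q_x/J$. All of the equations except the normal stress condition thus read
\begin{equation}\label{flat}
\begin{cases}
\omega=\partial_z(q^2/2)-v_x,\quad \omega_x=\nu\dv(A\nabla\omega),\quad\rho^2\vartheta_x=\nu\dv(A(e_2+\nabla\vartheta))&\text{for }0<z<1\\
\nu J(\omega+2qH)+M\Theta_x=0,\quad (A(e_2+\nabla\vartheta))_2=J&\text{for }z=1\\
Y=Y_z=\vartheta=0&\text{for }z=0.
\end{cases}
\end{equation}
The momentum equation says that $\nabla p=(p_1,p_2)$, where
\begin{equation}\label{gradp}
p_1=\nu(A\nabla\omega)_2-\partial_x(q^2/2),\qquad p_2=-v_x-\nu(A\nabla\omega)_1 .
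\end{equation}
This field is curl-free by \eqref{flat}. We may therefore eliminate $p$ and write the normal stress condition as $\mathcal S=0$, where
\begin{equation}\label{S1}
\mathcal S=\partial_x\big[\g\eta-(\g\beta-M\Theta)H-2\nu q_x/J\big]-p_1\quad\text{at }z=1 .
\end{equation}
Since $p_1|_{z=1}=\int_0^1(p_1+z\partial_xp_2)\,dz$, this is the same as
\begin{equation}\label{S2}
\begin{split}
\mathcal S&=\partial_x\Big[\g\eta+\int_0^1\frac{q^2-1}2\,dz+\mathcal T\Big]-\nu\int_0^1(A\nabla\omega)_2\,dz,\\
\mathcal T&=-(\g\beta-M\Theta)H-2\nu q_x/J|_{z=1}+\int_0^1z\big(v_x+\nu(A\nabla\omega)_1\big)\,dz .
\end{split}
\end{equation}
We take \eqref{S2} as the definition of $\mathcal S$, as it requires no trace of $\nabla\omega$. A regular solution to \eqref{flat} and $\mathcal S=0$ with $\nabla Y$ and $\Theta$ small gives a traveling solution to \eqref{nsf}. One recovers $p$ from \eqref{gradp}, choosing the constant so that $p$ equals the bracket in \eqref{S1} at $z=1$.

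\subsection{Main theorems}
Fix $\Pra>1$, $\beta\in(0,\infty)\setminus\{1/3\}$, a margin $\varkappa\in(0,1)$, and an integer $r\ge4$. Let $\zeta(x)=\sech^2(x/2)$ be the KdV soliton. We parameterize the speed by a wavenumber $\eps>0$ via
\begin{equation}\label{speed}
a=(\beta-1/3)\eps^2,\qquad c=(1+a)^{-1/2}.
\end{equation}
Define the threshold $\h_*$ and the resonant values $a_j$, for $j\ge1$, by
\begin{equation}
\h_*=\frac{\Pra+\sqrt{\Pra}}{1+2\sqrt{\Pra}},\qquad a_j=(-1)^j\,\frac{\sqrt2\,(2\Pra-1)}{\Pra-1}\,\frac{e^{-x_j}}{x_j},\qquad x_j=\pi\Big(j-\frac14\Big).
\end{equation}
We call a pair $(\eps,\mu)$ \emph{admissible} if
\begin{equation}\label{adm}
\abs{a-a_j}\ge\varkappa\abs a\ \text{ for all }j\ge1,\qquad 0<\mu\le\eps^2,\qquad\text{and}\quad\mu\ge\eps^3\ \text{ in case }\beta<1/3 .
\end{equation}
The first condition removes a sparse sequence of intervals of relative length $O(\varkappa)$. It keeps $c$ away from the speeds of certain very long neutral linear waves. Below, $o(\cdot)$ refers to the limit $\eps\to0$ and is uniform over admissible $\mu$.

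Our first result establishes existence.

\begin{theorem}\label{main}
There is an affine function $\gamma(\beta)$, depending only on $\Pra$ and satisfying $\gamma(1/3)>0$, and there is $\eps_0>0$, such that the following holds. For every admissible $(\eps,\mu)$ with $\eps<\eps_0$ there is a heat flux
\begin{equation}
\h=\h_*-\gamma(\beta)\eps^2+o(\eps^2)
\end{equation}
for which \eqref{nsf} has a classical solitary wave with the speed $c$ in \eqref{speed}. It satisfies $\eta\in H^r(\R)$, $(U,P-1+y,\theta-y)\in H^r(\Omega)$, and
\begin{equation}\label{profile}
\sup_{x\in\R}\abs{\eta(x)+(\beta-1/3)\eps^2\sech^2(\eps x/2)}=o(\eps^2).
\end{equation}
\end{theorem}

The waves are elevations for $\beta<1/3$ and depressions for $\beta>1/3$. The next result shows that the heat flux need not be tuned: it may be prescribed, and it then selects the speed and the amplitude.

\begin{theorem}\label{flux}
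Suppose that $\gamma(\beta)\ne0$, which excludes at most one value of $\beta$. For every admissible $(\eps,\mu)$ with $\eps$ sufficiently small, the system \eqref{nsf} with $\h=\h_*-\gamma(\beta)\eps^2$ has a solitary wave with the regularity in Theorem \ref{main}. It satisfies \eqref{profile}, and $c^{-2}-1=a+o(\eps^2)$. In particular, solitary waves exist for a nonempty open set of pairs $(\mu,\h)$. If $\beta>1/3$, this set contains a rectangle $(0,\mu_0)\times(\h_1,\h_2)$.
\end{theorem}

For $\beta>1/3$ there is no lower bound on $\mu$, so we may send it to zero at fixed amplitude.

\begin{theorem}\label{limit}
Let $\beta>1/3$, and fix a sufficiently small $\eps$ satisfying the first condition in \eqref{adm}. Every sequence $\mu\to0$ has a subsequence along which the waves of Theorem \ref{main} converge to a nontrivial irrotational solitary wave of the gravity-capillary Euler equations, with speed $c$ and Bond number $\beta$. The surfaces converge in $C^2_{loc}(\R)$, and the velocities, extended by zero, converge in $L^2_{loc}(\R^2)$.
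\end{theorem}

These solutions are also plane waves for the three dimensional system. We do not construct waves localized in two horizontal directions, and we make no claim about stability.

\subsection{Proof techniques and challenges}
Both the viscosity and the amplitude are small, and the limit is singular in each. There are three main difficulties.

The first is to control the boundary layers uniformly in $\mu$. We use Fourier norms with a weight that becomes singular like $\abs k^{-1/2}$ at the origin. This allows for the long wake behind the wave, and it still yields a Banach algebra in which the equations close (Sections \ref{sec_sp} and \ref{sec_lin}).

The second is the dispersion symbol, which must be inverted at all real frequencies. At the threshold, bottom friction and Marangoni forcing cancel on long waves to every algebraic order in the layer thickness. What remains is exponentially small and winds around the origin, which is the source of the values $a_j$. At frequencies of order $\mu$ there is no small parameter, and we rely on an exact factorization of the determinant (Lemma \ref{hydro} and Section \ref{sec_sym}).

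The third is the absence of reflection symmetry. We perturb the soliton by rescaling a Fourier multiplier, a method that goes back to Friesecke and Pego \cite{FP}, but one solvability condition remains: the drag on the wave must vanish. As in the formal theory, this is a balance of excitation and friction. It is of the order of the layer thickness, which may be far smaller than the errors in the KdV approximation. An exact identity shows that the drag is proportional to the layer thickness to all orders in the amplitude (Section \ref{sec_red}). We can then compute its sign and apply the intermediate value theorem (Section \ref{sec_nl}).

We conclude with some conventions. We write $\br k=(1+k^2)^{1/2}$ and $f(x)=\int\hat f(k)e^{ikx}dk$, and we identify a symbol with its Fourier multiplier. The norms $\norm\cdot_1$ and $\norm\cdot_\infty$ are taken in $z\in[0,1]$. We fix $T>0$ and an integer $N\ge6$, large in terms of $r$. Throughout, $\eps$ is small, \eqref{speed} holds, \eqref{adm} holds up to factors of $2$, and $\abs{\h-\h_*}\le T\eps^2$. Hence $\abs{\g-1}+\abs{M-\h_*}\lesssim\eps^2$. Implicit constants and $o(1)$ terms depend only on $\Pra,\beta,\varkappa,N,T$.

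\section{Function Spaces}\label{sec_sp}

For $k\in\R$ define, with principal square roots,
\begin{equation}
s=(ik/\nu)^{1/2},\qquad m=(k^2+s^2)^{1/2},\qquad \ell=(k^2+\rho^2s^2)^{1/2},\qquad\lambda(k)=1+\abs k+\abs s .
\end{equation}
Then $\abs{\arg m},\abs{\arg\ell}\le\pi/4$ and $\br{\abs m}\asymp\br{\abs\ell}\asymp\lambda$. The layer thickness and the basic weight are
\begin{equation}
\delta=(\nu/\eps)^{1/2}\lesssim\eps^{1/2},\qquad w(k)=(\eps\delta)^{-1}\br{k/\eps}^{-N}.
\end{equation}
Note that
\begin{equation}\label{dom}
(w/\lambda)(\eps K)\le\eps^{-1}\abs K^{-1/2}\br K^{-N}\quad\text{for }K\ne0 .
\end{equation}

\begin{lemma}\label{conv}
We have $\int w/\lambda\lesssim1$, $\ \nu\int w^2/\lambda\lesssim\delta$, and $\int w^2/\lambda^2\lesssim\eps^{-1}\abs{\log\delta}$. Moreover,
\begin{gather}
\frac w\lambda*w\lesssim w,\qquad\frac w\lambda*\frac w\lambda\lesssim\frac w\lambda,\label{c1}\\
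\frac w{\lambda^2}*\frac w\lambda\lesssim\Big(\frac1\lambda+\delta\abs{\log\delta}\Big)\frac w\lambda,\qquad \frac{\abs kw}\lambda*\frac w\lambda\lesssim(\eps+\abs k)\frac w\lambda.\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
The integrals follow from $\delta\lambda(\eps K)\ge\delta+\abs K^{1/2}$, as does $\int w/\lambda^2\lesssim\delta\abs{\log\delta}$. If $\abs{k'}\le\eps+\abs k/2$, then $w(k-k')\lesssim w(k)$. Otherwise $w(k')\lesssim w(k)$ and $\lambda(k')\ge1/\delta$. Since $\int w\lesssim1/\delta$, we obtain $(w/\lambda)*w\lesssim w$ and $(w/\lambda^2)*w\lesssim\delta\abs{\log\delta}w$. The next two bounds follow from $\lambda(k)\le\lambda(k')+\lambda(k-k')$. The last follows from \eqref{c1} with $N-1$ in place of $N$, because $\abs k\le\eps\br{k/\eps}$.
\end{proof}

For $V\in\{\C,C[0,1],L^1(0,1)\}$, let $\mathcal B(V)$ and $\mathcal A(V)$ be the spaces of functions $f:\R\to V$ with integrable Fourier transform and finite norms
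\begin{equation}
\norm f_{\mathcal B}=\operatorname*{ess\,sup}_k\frac{\|\hat f(k)\|_V}{w(k)},\qquad\norm f_{\mathcal A}=\norm{\lambda f}_{\mathcal B}.
\end{equation}
We omit $V$ when $V=\C$. The surface space $\mathcal X$ has the norm $\norm f_{\mathcal X}=\norm{\br kf}_{\mathcal A}$. By \eqref{c1}, the spaces $\mathcal A$, $\mathcal A(C[0,1])$, and $\mathcal X$ are Banach algebras, and multiplication by $\mathcal A(C[0,1])$ preserves $\mathcal B(L^1)$. All constants are uniform, and these algebras embed uniformly in $L^\infty$. Analytic functions that vanish at the origin therefore act holomorphically on a fixed ball. Since $\delta\lambda(\eps K)\lesssim\br K$, the functions $\zeta_\eps(x)=\zeta(\eps x)$ and $\zeta'_\eps(x)=\zeta'(\eps x)$ are bounded in $\mathcal X$.

Finally, let $\mathbb X$ be the space of triples $X=(Y,\omega,\vartheta)$ with $\hat Y(k),\hat\vartheta(k)\in C^1[0,1]$ vanishing at $z=0$ and $\hat\omega(k)\in W^{1,1}(0,1)$. Its norm is $\operatorname{ess\,sup}_k\abs X_k/w(k)$, where
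\begin{equation}
\abs X_k=\lambda\|\widehat{\nabla Y}\|_\infty+\lambda\|\widehat{\nabla\vartheta}\|_\infty+\lambda^2\|\hat\vartheta\|_\infty+\lambda\norm{\hat\omega}_1+\|\widehat{\nabla\omega}\|_1 .
\end{equation}
This also controls $\norm{\hat\omega}_\infty$. We write $f\preceq W$ to mean $|\hat f(k)|\lesssim W(k)$ for a.e.\ $k$.

\section{Solvability of the Linearized System}\label{sec_lin}

Let $R$ be a large constant, depending only on $\Pra$, and let $\chi$ be the indicator function of $\{\abs k>R\mu\}$. We first impose the normal stress condition only at frequencies $\abs k\le R\mu$, and prescribe $\eta$ at the others. Let $\mathcal S_1$ be the linear part of $\mathcal S$. The resulting linear problem is
\begin{equation}\label{lin}
\begin{cases}
\Delta Y+\omega=\dv E,\quad \nu^{-1}\omega_x-\Delta\omega=\dv F,\quad\rho^2\nu^{-1}\vartheta_x-\Delta(\vartheta-Y)=\dv G&\text{for }0<z<1\\
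\omega+2\eta_{xx}+M\nu^{-1}\Theta_x=f_1,\quad\vartheta_z-Y_z+G_2=0&\text{for }z=1\\
Y=Y_z=\vartheta=0&\text{for }z=0\\
\chi\eta=\xi,\quad(1-\chi)\mathcal S_1=\nu f_2 .
\end{cases}
\end{equation}

\begin{proposition}\label{iso}
Let $E,G\in\mathcal A(C[0,1])$, $F\in\mathcal B(L^1)$, $f_1\in\mathcal B$, $f_2\in(1-\chi)\mathcal B$, and $\xi\in\chi\mathcal X$. Then \eqref{lin} has a unique solution $X\in\mathbb X$, and the solution operator is uniformly bounded.
\end{proposition}

We work at a fixed frequency and drop the hats. By conjugation we may assume $k>0$, so that $\arg s=\pi/4$. By a \emph{homogeneous solution} we mean a solution to
\begin{equation}\label{hom}
\omega_{zz}=m^2\omega,\quad Y_{zz}-k^2Y=-\omega,\quad\ell^2\vartheta-\vartheta_{zz}=\omega,\quad Y(0)=\vartheta(0)=0,\quad\vartheta_z(1)=Y_z(1).
\end{equation}
It is determined by the three numbers $\omega_0=\omega(0)$, $\omega_1=\omega(1)$, and $\eta=Y(1)$. Its surface temperature and surface pressure are
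\begin{equation}\label{theta}
\Theta=\frac{\tanh\ell}\ell Y_z(1)+\int_0^1\frac{\sinh\ell z}{\ell\cosh\ell}\,\omega\,dz,\qquad p=(Y_z+s^{-2}\omega_z)|_{z=1}.
\end{equation}
The no-slip and tangential stress conditions are
\begin{equation}\label{two}
Y_z(0)=0,\qquad\omega_1-2k^2\eta+Ms^2\Theta=0 .
\end{equation}

\subsection{The hydrostatic determinant}
The equations \eqref{hom}--\eqref{two} depend on $\nu$ only through $s$, so we may set $k=0$ with $s$ fixed.

\begin{lemma}\label{hydro}
Let $k=0$, $M=\h_*$, $s\ne0$, and $\arg s=\pi/4$. The only homogeneous solution satisfying \eqref{two} and $p=\eta$ is zero. For large $\abs s$, every homogeneous solution satisfying \eqref{two} has $p=(1+Z_*(s))\eta$, where $Z_*(s)\ne0$ and
\begin{equation}\label{Zstar}
Z_*(s)=\frac{2(2\rho^2-1)}{\rho^2-1}\,\frac{e^{-s}}s\,(1+o(1))\quad\text{as }\abs s\to\infty .
\end{equation}
\end{lemma}
\begin{proof}
Write $S=\sinh s$, $C=\cosh s$, $S_\rho=\sinh\rho s$, and $C_\rho=\cosh\rho s$. The function $Y_z+s^{-2}\omega_z$ is constant, so \eqref{two} gives
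\[
Y_z=p\Big(1-\frac{\cosh s(1-z)}C\Big)+M\Theta\,\frac{s\sinh sz}C .
\]
By \eqref{theta} and an integration by parts, $\Theta=C_\rho^{-1}\int_0^1Y_z\cosh\rho sz\,dz$. Hence
\begin{equation}\label{sys2}
\eta=\Big(1-\frac S{sC}\Big)p+M\frac{C-1}C\Theta,\qquad\Theta=b_1p+Mb_2\Theta,
\end{equation}
where
\[
b_1=\frac1s\Big(\frac{S_\rho}{\rho C_\rho}-\frac{\rho S_\rho-S}{(\rho^2-1)CC_\rho}\Big),\qquad b_2=\frac{\rho SS_\rho-CC_\rho+1}{(\rho^2-1)CC_\rho}.
\]
When $p=\eta$, the system \eqref{sys2} for $(p,\Theta)$ has determinant $d=\frac S{sC}(1-Mb_2)-M\frac{C-1}Cb_1$. Using $S^2=C^2-1$, and then $1/\h_*=1/\rho+1/(1+\rho)$, we find
\begin{align*}
\frac{sCC_\rho}M\,d&=\frac{SC_\rho}M-\frac{(C-1)S_\rho}\rho+\frac{S(C_\rho-1)-\rho S_\rho(C-1)}{\rho^2-1}
=\frac{(2\rho^2-1)(SC_\rho-CS_\rho+S_\rho)-\rho S}{\rho(\rho^2-1)}\\
&=\frac{2\sinh(s/2)}{\rho(\rho^2-1)}\Big[(2\rho^2-1)\cosh\big((\rho-\tfrac12)s\big)-\rho\cosh(s/2)\Big].
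\end{align*}
The function $\abs{\cosh((1+i)t)}^2=\frac12(\cosh2t+\cos2t)$ increases for $t\ge0$. Since $\rho>1$, we have $2\rho^2-1>\rho$ and $\rho-\frac12>\frac12$. Thus $d\neq0$, which proves the first claim. Next, \eqref{sys2} gives $(1-Mb_2)\eta=(1-Mb_2-d)p$. As $\abs s\to\infty$ we have $1-Mb_2\to1-M/(1+\rho)=M/\rho$, and the formula for $d$ yields \eqref{Zstar}.
\end{proof}

\subsection{Proof of Proposition \ref{iso}}
\emph{Step 1: a particular solution.} Let $\abs{\arg\tau}\le\pi/4$. Consider $(\tau^2-\partial_z^2)\phi=g_0+\partial_zg_1$ with $\phi(0)=0$ and either $\phi(1)=0$ or $(\phi_z+g_1)(1)=0$. Off the diagonal, the explicit Green's kernel and its first derivative in each variable obey the bound $C\br{\abs\tau}^{i+j-1}e^{-\re\tau\abs{z-z'}}$, where $i,j\le1$ count the derivatives. Hence
\begin{equation}\label{green}
\begin{split}
\br{\abs\tau}\norm\phi_e+\norm{\phi_z}_e&\lesssim\br{\abs\tau}^{-1}\norm{g_0}_e+\norm{g_1}_e\quad\text{for }e\in\{1,\infty\},\\
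\br{\abs\tau}\norm\phi_\infty+\norm{\phi_z}_\infty&\lesssim\norm{g_0}_1+\norm{g_1}_\infty .
\end{split}
\end{equation}
We solve the interior equations of \eqref{lin} in turn. We find $\omega$ with zero boundary values, then $Y$ with $Y(0)=0$ and $Y(1)=\xi$, and then $\vartheta$ with its boundary conditions from \eqref{lin}. Applying \eqref{green} with $\tau=m,k,\ell$ shows that the resulting triple satisfies
\[
\abs X_k\lesssim\Lambda:=\lambda\norm E_\infty+\lambda\norm G_\infty+\norm F_1+\abs{f_1}+\abs{f_2}+\lambda\br k\abs\xi .
\]
Its errors in the remaining conditions are controlled: $\lambda\abs{Y_z(0)}$ and $\abs{\omega(1)-2k^2\eta+Ms^2\Theta-f_1}$ are $O(\Lambda)$, and so is $\abs{\mathcal S_1/\nu-f_2}$ when $k\le R\mu$. We correct them with a homogeneous solution. By \eqref{green}, such a solution satisfies $\abs X_k\lesssim\abs{\omega_0}+\abs{\omega_1}+\lambda\br k\abs\eta$.

\emph{Step 2: the case $k>R\mu$.} Here $\abs m^2\ge\abs s^2\ge R/2$. Put
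\[
G_0=k\coth k,\qquad G_1=\frac k{\sinh k},\qquad\alpha_j=-\frac{\omega_j}{s^2},\qquad B=\frac{(m-k)(\ell-k)}{m+\ell}=\frac{m\ell+k^2}{m+\ell}-k .
\]
We write $\approx$ for equality up to $O(\abs m^Ce^{-\re m})(\abs{\omega_0}+\abs{\omega_1}+\abs\eta)$. For a homogeneous solution, $Y+s^{-2}\omega$ solves $\phi_{zz}=k^2\phi$, and $\omega\approx\omega_0e^{-mz}+\omega_1e^{-m(1-z)}$. Together with \eqref{theta} and $\re\ell\ge\re m$, this gives
\begin{equation}\label{bl}
\begin{aligned}
p&=G_0(\eta-\alpha_1)+G_1\alpha_0,&\qquad Y_z(0)&\approx(G_0-m)\alpha_0+G_1(\eta-\alpha_1),\\
Y_z(1)&\approx p+m\alpha_1,&\ell\Theta&\approx p+(B+k)\alpha_1 .
\end{aligned}
\end{equation}
We have $\abs{G_0-k}+G_1\lesssim e^{-k/2}$ and $\abs{m-k}=\abs s^2/\abs{m+k}\gtrsim\abs m/\br k$. So when $\eta=0$,
\begin{equation}\label{matrix}
\begin{pmatrix}(m+k)Y_z(0)\\\omega_1+Ms^2\Theta\end{pmatrix}
=\left[\begin{pmatrix}1&0\\0&1-MB/\ell\end{pmatrix}+O(\abs m^{-1})\right]\begin{pmatrix}\omega_0\\\omega_1\end{pmatrix}.
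\end{equation}
The bounds $\abs\ell\le\rho\abs m$ and $\re\ell\le\rho\re m$ give $\abs{\ell+k}\le\rho\abs{m+k}$. Since $\ell^2-k^2=\rho^2(m^2-k^2)$, it follows that $\abs{m-k}\le\abs{\ell-k}/\rho$. Also $\abs{\ell-k}\le\abs\ell\le\abs{m+\ell}$, because $\re\ell\ge k$. Therefore
\begin{equation}\label{Bbound}
\abs{MB/\ell}\le M/\rho\le3/4,
\end{equation}
as $\h_*/\rho=(1+\rho)/(1+2\rho)<2/3$. For large $R$, the matrix in \eqref{matrix} has a uniformly bounded inverse.

\emph{Step 3: the case $k\le R\mu$.} Now $\abs s^2\le2R$ and $\eta$ is a third unknown. By \eqref{S2},
\[
\nu^{-1}\mathcal S_1=s^2(\g-1+\g\beta k^2)\eta-k^2\Big[2Y_z(1)+\int_0^1z(\omega+s^2Y)\,dz\Big]+\omega_0-\omega_1 .
\]
This expression and the left sides of \eqref{two} define a $3\times3$ matrix acting on $(\omega_0,\omega_1,\eta)$, continuous in $(k,s,\g,M)$. Consider it at $k=0$, $\g=1$, $M=\h_*$. If $s\ne0$, then $p=\eta+s^{-2}(\omega_1-\omega_0)$, so it is invertible by Lemma \ref{hydro}. If $s=0$, an element of its kernel has $\omega_0=\omega_1=0$, hence $\omega=0$, and then $Y_z(0)=0$ forces $Y=0$. By compactness, the matrix has a uniformly bounded inverse for small $\eps$.

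In both cases the solution is unique and satisfies $\abs X_k\lesssim\Lambda$. \qed

\section{Estimates of the Dispersion Symbol}\label{sec_sym}

For $\abs k>R\mu$, consider the homogeneous solution that satisfies \eqref{two} and $\eta=1$. By \eqref{S1} it has $\mathcal S_1=ik\mathcal D(k)$, where
\begin{equation}
\mathcal D=\g(1+\beta k^2)-Z,\qquad Z=p-2i\nu kY_z(1),\qquad \mathcal D(-k)=\overline{\mathcal D(k)} .
\end{equation}
Define $\Gamma$ by $1/\Gamma=\rho\big(1/M-1/(1+\rho)\big)$. Then
\begin{equation}\label{Gamma}
\Gamma-1=\rho\h_*^{-2}(M-\h_*)+O(\eps^4).
\end{equation}

\begin{lemma}\label{Z}
Let $R$ be large and fix $L\ge1$. For $R\mu<k\le L$,
\begin{equation}\label{Zexp}
Z=G_0-\frac{k^2+(\Gamma-1)G_0^2}s+Z_*(s)+O\Big(\frac{k^2+\eps^2}{\abs s^2}\Big).
\end{equation}
For $k\ge1$ we have $\abs{Z-G_0}\lesssim\sqrt\nu\,k^2$.
\end{lemma}
\begin{proof}
Eliminating $\alpha_0$ from \eqref{bl} gives $p\approx\mathcal G(1-\alpha_1)$, where $\mathcal G=G_0+G_1^2/(m-G_0)$. The second condition in \eqref{two} says $\alpha_1=M\Theta+2i\nu k$. Thus
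\begin{equation}\label{alpha}
\alpha_1\Big(1-M\frac{B+k-\mathcal G}\ell\Big)\approx\frac{M\mathcal G}\ell+2i\nu k,\qquad Z\approx\mathcal G(1-\alpha_1)-2i\nu k\big(\mathcal G+(m-\mathcal G)\alpha_1\big).
\end{equation}
Let $k\ge1$. Then \eqref{Bbound} gives $\abs{\alpha_1}\lesssim k/\lambda+\nu k\lesssim\sqrt\nu\,k$. Also $\abs{\mathcal G-G_0}\lesssim1/\lambda\le\sqrt\nu$ and $\nu k\abs{m-k}=k^2/\abs{m+k}\le k$. These bounds prove the second claim.

For the first, regard $s$, $k^2$, and $M$ as independent, noting that $i\nu k=-k^2/s^2$. Let $(k^2,M)$ range over a small fixed complex neighborhood of $[0,L^2]\times\{\h_*\}$. For large $\abs s$, the function $Z$ is holomorphic there and \eqref{alpha} remains valid. We have $(B+k)/\ell=1/(1+\rho)+O(\abs s^{-1})$, so $\alpha_1=\Gamma G_0/s+O(\abs s^{-2})$. Since $G_1^2=G_0^2-k^2$, the holomorphic function
\[
Z-G_0+s^{-1}\big(k^2+(\Gamma-1)G_0^2\big)
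\]
is $O(\abs s^{-2})$. At $(0,\h_*)$ it equals $Z_*(s)$, and Cauchy's estimates give \eqref{Zexp}. The lower bound required of $\abs s$ holds for $k\le1$ by the choice of $R$, and for $k\ge1$ because $\nu$ is small.
\end{proof}

We now fix $R$, and define
\begin{equation}
\mathcal K=\frac{a\chi}{\mathcal D},\qquad\mathcal K_0=\frac{\eps^2}{\eps^2+k^2},\qquad k_*=64\nu\abs{\log\eps}^2 .
\end{equation}

\begin{proposition}\label{K}
The symbol $\mathcal D$ has no zeros in $\abs k>R\mu$, and
\begin{equation}
\sup_k\br k^2\abs{\mathcal K}\lesssim1,\qquad\sup_k\br k\Big(\abs k+\frac{\br k}\lambda\Big)\abs{\mathcal K}=o(1),\qquad\sup_{\abs k\ge k_*}\abs{\mathcal K-\mathcal K_0}=o(1).
\end{equation}
\end{proposition}
\begin{proof}
First we claim that $\abs{a-Z_*(s)}\gtrsim\abs a$. If not, then along some sequence we have $a\to0$ and $Z_*(s)=a(1+o(1))$. This forces $\abs s\to\infty$. Write $s=(1+i)t$, so that $e^{-s}/s=e^{-t}e^{-i(t+\pi/4)}/(\sqrt2t)$. By \eqref{Zstar}, there are integers $j$ with $t=x_j+o(1)$ and $a_j=a(1+o(1))$. This contradicts \eqref{adm}. We now consider three ranges.

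Let $R\mu<k\le k_*$, so that $\abs s\le8\abs{\log\eps}$ and $k=o(\eps)$. Then $\mathcal D=a-Z_*+O(k^2+\eps^2/\abs s)$. If $\abs s\le\abs{\log\eps}$, then $\abs{Z_*}\gtrsim\eps$ by \eqref{Zstar}, so $\abs{\mathcal K}\lesssim\eps$. If $\abs s\ge\abs{\log\eps}$, the claim gives $\abs{\mathcal K}\lesssim1$, while $1/\lambda=o(1)$.

Let $k_*\le k\le\eps^{1/2}$. Then $Z_*=O(\eps^5)$ and $1/\lambda\le1/\abs s=o(1)$. Since $G_0=1+k^2/3+O(k^4)$, we obtain $\mathcal D=(\beta-1/3)(\eps^2+k^2)(1+o(1))$. Thus $\mathcal K=\mathcal K_0(1+o(1))$.

Let $k\ge\eps^{1/2}$. By Lemma \ref{Z} and the partial fraction expansion of $\coth$,
\[
k^{-2}\mathcal D=\beta-\sum_{j\ge1}\frac2{k^2+\pi^2j^2}+o(1).
\]
The sum decreases strictly from $1/3$ to $0$. If $\beta>1/3$, then $\abs{\mathcal D}\gtrsim k^2$. If $\beta<1/3$, the same holds outside a fixed neighborhood of a single point $k_\beta>0$. In that neighborhood \eqref{Zexp} gives $\abs{\im\mathcal D}\gtrsim\sqrt\nu\gtrsim\eps^{3/2}$. In every case $\br k^2\abs{\mathcal K}\lesssim\eps^{1/2}$ and $\mathcal K_0\le\eps$.

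The three assertions follow in each range.
\end{proof}

\section{Reduction to the Free Surface}\label{sec_red}

\subsection{The reduced equation}
The equations \eqref{flat}, $\chi\eta=\xi$, and $(1-\chi)\mathcal S=0$ are equivalent to \eqref{lin} with
\begin{gather*}
E=\big(Y_x-v,\;Y_z+(q^2-1)/2\big),\qquad F=(A-I)\nabla\omega,\qquad G=A(e_2+\nabla\vartheta)-Je_2-\nabla(\vartheta-Y),\\
f_1=(1-J)\omega+2(\eta_{xx}-JqH),\qquad f_2=\nu^{-1}(1-\chi)(\mathcal S_1-\mathcal S).
\end{gather*}
These terms are at least quadratic. By \eqref{c1} they define a uniformly bounded holomorphic map from a fixed ball in $\mathbb X$ to the data space of Proposition \ref{iso}. For $f_1$ we use that $\partial_x$ maps $\mathcal A$ to $\mathcal B$, and for $f_2$ we use \eqref{S2} and $\abs k/\nu\le2R$.

The contraction principle now gives a fixed ball $\mathcal O\subset\chi\mathcal X$ about the origin and a holomorphic solution map $\xi\in\mathcal O\mapsto X(\xi)\in\mathbb X$. It is real for real $\xi$ and satisfies $\norm{X(\xi)}_{\mathbb X}\lesssim\norm\xi_{\mathcal X}$. Let $X^1$ and $X^2$ be its linear and quadratic Taylor parts. The part $X^1$ is a homogeneous solution at each frequency and vanishes for $\abs k\le R\mu$. In particular,
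\begin{equation}\label{etaxi}
\norm{\eta-\xi}_{\mathcal X}\lesssim\norm\xi_{\mathcal X}^2 .
\end{equation}
It remains to solve $\mathcal R(\xi)=0$, where $\mathcal R(\xi)=\partial_x^{-1}\chi\mathcal S(X(\xi))$.

\begin{proposition}\label{red}
Let $\varpi=\eps+\abs k+\br k(\delta\abs{\log\delta}+1/\lambda)$. After shrinking $\mathcal O$ by a fixed factor, we have
\begin{equation}
\mathcal R(\xi)=\mathcal D\xi+\tfrac32\chi(\xi^2)+\mathcal E(\xi),\qquad\mathcal E(\xi)\preceq\big(\varpi\norm\xi_{\mathcal X}^2+\norm\xi_{\mathcal X}^3\big)\frac w\lambda .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{S2}, $\mathcal R=\chi\big[\g\eta+\frac12\int_0^1(q^2-1)\,dz\big]+\mathcal R'$, where $\mathcal R'=\chi\mathcal T-\nu\chi\partial_x^{-1}\int_0^1(A\nabla\omega)_2\,dz$. We claim that $\mathcal R'\preceq\varpi w/\lambda$ on $\mathcal O$, and check this term by term.
\begin{itemize}
\item The terms $H=\partial_x(\eta_x/J)$ and $\int zv_x$ are $\preceq\abs kw/\lambda$.
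\item By \eqref{c2}, $\Theta H=\partial_x(\Theta\eta_x/J)-\Theta_x\eta_x/J\preceq(\eps+\abs k)w/\lambda$.
\item The two terms of $\mathcal T$ with a factor $\nu$ are $\preceq\nu w$, and $\nu\lambda\lesssim\sqrt\nu\br k\lesssim\eps+\abs k$.
\item The last term of $\mathcal R'$ is $\preceq\chi w/\abs s^2\lesssim\br kw/\lambda^2$.
\end{itemize}
By Cauchy's estimates, the nonlinear part of $\mathcal R'$ is $\preceq\norm\xi^2_{\mathcal X}\varpi w/\lambda$.

Next, $\chi\eta=\xi$, and up to an error $O(\norm\xi_{\mathcal X}^3)$ in $\mathcal A$,
\[
\frac12\int_0^1(q^2-1)\,dz=-\eta+\frac32\xi^2+\frac32\int_0^1(Y^1_z-\xi)(Y_z^1+\xi)\,dz+\frac12\int_0^1(Y_x^1)^2\,dz .
\]
Normalize $\norm\xi_{\mathcal X}=1$ in the last two integrals. The final one is $\preceq(\eps+\abs k)w/\lambda$ by \eqref{c2}. For the other, note that $\hat\xi$ is the mean of $\hat Y^1_z$ over $z$, that $\hat Y_{zz}^1=k^2\hat Y^1-\hat\omega^1$, and that $\abs{\hat\omega^1}\lesssim we^{-\re m\min(z,1-z)}$. Hence
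\[
\|\hat Y_z^1-\hat\xi\|_1\le\int_0^12z(1-z)|\hat Y^1_{zz}|\,dz\lesssim\frac{\abs kw}\lambda+\frac w{\lambda^2},
\]
and \eqref{c2} bounds that integral by $\varpi w/\lambda$. Finally, the linear part of $\mathcal R$ is $\mathcal D\xi$ by the definition of $\mathcal D$.
\end{proof}

\subsection{The drag}
For $\xi\in\mathcal O$ define the holomorphic functional
\begin{equation}\label{Wdef}
\mathcal W(\xi)=\int_\R\eta\,\mathcal S\,dx=-\int_\R\xi_x\mathcal R(\xi)\,dx .
\end{equation}
The two integrals agree because $(1-\chi)\mathcal S=0$.

\begin{proposition}\label{drag}
We have
\begin{equation}\label{Wid}
\mathcal W=-\nu\iint\nabla Y\cdot A\nabla\omega\,dz\,dx-M\int_\R\Theta H\eta_x\,dx+2\nu\int_\R\frac{\eta_xq_x}J\Big|_{z=1}dx .
\end{equation}
On $\mathcal O$, the first term is $O(\delta)$ and the other two are $O(\eps\delta)$.
\end{proposition}
\begin{proof}
At each frequency $\hat p_1,\hat p_2\in L^1(0,1)$ and $\partial_z\hat p_1=ik\hat p_2$. Thus $\hat p_1$ is absolutely continuous, \eqref{S1} is valid, and by Plancherel's theorem
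\[
\int\eta\,p_1|_{z=1}\,dx=\iint(Y_zp_1-Y_xp_2)=\nu\iint\nabla Y\cdot A\nabla\omega+\iint\big(Y_xv_x-Y_z\partial_x(q^2/2)\big).
\]
The last integrand is the $x$ derivative of $Y_xv-Y_zq^2/2-u(1+Y_x^2)/2$, so its integral vanishes. Since $\int\eta\eta_x=\int H\eta_x=0$, we obtain \eqref{Wid}.

The first term is bounded by $C\nu\int w^2/\lambda\lesssim\delta$. For the second, \eqref{c2} gives $H\eta_x=\partial_x(1-1/J)\preceq\abs k(\eps+\abs k)w/\lambda$, while $\Theta\preceq w/\lambda^2$ and $\abs k\le\nu\lambda^2$. So the second and third terms are bounded by $C\nu\int(\eps+\abs k)w^2/\lambda\lesssim\eps\delta$.
\end{proof}

By Cauchy's estimates, on a smaller fixed ball,
\begin{equation}\label{Wtaylor}
\mathcal W(\xi)=\mathcal W_2(\xi)+\mathcal W_3(\xi)+O(\delta\norm\xi_{\mathcal X}^4),
\end{equation}
where $\mathcal W_3$ is a cubic form of norm $O(\delta)$. For real $\xi$, \eqref{Wdef} gives
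\begin{equation}\label{W2}
\mathcal W_2(\xi)=2\pi\int_\R k\im Z(k)\,|\hat\xi(k)|^2\,dk .
\end{equation}

\begin{lemma}\label{cubic}
There is $\gamma_3\in\R$, depending only on $\Pra$, such that $\mathcal W_3(\chi\zeta_\eps)=\delta(\gamma_3+o(1))$.
\end{lemma}
\begin{proof}
Only the first term of \eqref{Wid} matters. With $k=\eps K$, it equals
\[
-2\pi\delta\int_\R\int_0^1\big[\eps\widehat{\nabla Y}(-\eps K)\big]\cdot\big[\eps\delta\widehat{A\nabla\omega}(\eps K)\big]\,dz\,dK .
\]
Its cubic part involves only $X^1$ and $X^2$, evaluated at $\chi\zeta_\eps$. By \eqref{dom}, the inner integral is dominated by $C\abs K^{-1/2}\br K^{-N}$. It thus suffices to show that it converges for each $K\ne0$, to a limit depending only on $K$ and $\rho$.

Consider families of functions $f$ on $[0,1]$, indexed by the parameters, as $\eps\to0$. Say that $f\in\mathcal L^\infty$ if
\[
\norm{f-f_*-f^-(z/\delta)-f^+((1-z)/\delta)}_\infty\to0
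\]
for a constant $f_*$ and continuous profiles $f^\pm$ on $[0,\infty)$ that vanish at infinity. Say that $f\in\mathcal L^1$ if
\[
\norm{f-\delta^{-1}f^-(z/\delta)-\delta^{-1}f^+((1-z)/\delta)}_1\to0
\]
for profiles $f^\pm\in L^1(0,\infty)$. Both classes are preserved under multiplication by $\mathcal L^\infty$. A family in $\mathcal L^1$ has a convergent integral, and its primitive belongs to $\mathcal L^\infty$.

Fix $K\ne0$ and consider \eqref{lin} at $k=\eps K$. Suppose that $\eps\hat E,\eps\hat G\in\mathcal L^\infty$, that $\eps\delta\hat F\in\mathcal L^1$, and that $\eps\delta\hat f_1$ and $\eps\hat\xi$ converge. We claim that
\begin{equation}\label{layers}
\eps\widehat{\nabla Y},\ \eps\widehat{\nabla\vartheta}\in\mathcal L^\infty,\qquad\eps\hat\omega,\ \eps\delta\widehat{\nabla\omega}\in\mathcal L^1,
\end{equation}
with limiting profiles determined by $K$, $\rho$, and those of the data.

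To see this, follow the proof of Proposition \ref{iso}. We have $k\to0$, $\delta m\to(iK)^{1/2}$, and $\delta\ell\to\rho(iK)^{1/2}$, and eventually $\abs k>R\mu$. In the variables $z/\delta$ and $(1-z)/\delta$, the Green's kernels for $m$ and $\ell$ converge to the corresponding half-line kernels, with a uniform exponential bound. This gives \eqref{layers} for the particular $\omega$. Up to $o(1)$, the function $\eps\hat Y_z$ is the sum of $\eps\hat E_2$, a primitive of $-\eps\hat\omega$, and the constant that makes its mean $\eps\hat\xi$. So it lies in $\mathcal L^\infty$. The kernel for $\ell$ then gives \eqref{layers} for $\vartheta$, and shows that $\eps\delta s^2\hat\Theta=iK\eps\hat\Theta/\delta$ converges. Hence $\eps\delta$ times the errors to be corrected through \eqref{matrix} converge. The matrix there tends to $\operatorname{diag}(1,1-\h_*/(1+\rho))$, so $\eps\delta\omega_0$ and $\eps\delta\omega_1$ converge. The same three steps now apply to the homogeneous correction, which proves the claim.

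The claim applies to $X^1$, for which $\eps\hat\xi=\hat\zeta(K)$ eventually. The data for $X^2$ are the quadratic parts of $E,F,G,f_1$ evaluated at $X^1$. That of $f_1$ is $2Y^1_z\eta_{xx}^1$, which vanishes in the scaled limit. The others are convolutions in $K'$ of families from \eqref{layers}. They are dominated by $C\abs{K'}^{-1/2}(1+\abs{K-K'}^{-1/2})\br{K'}^{-N}$, which is integrable for $K\neq0$. By dominated convergence the claim applies to $X^2$. For the same reason, the cubic part of the integrand above belongs to $\mathcal L^1$, and so its integral in $z$ converges. No step depends on $\beta$.
\end{proof}

\section{Nonlinear Analysis}\label{sec_nl}

\subsection{Perturbation of the soliton}
We first solve the reduced equation up to a multiple of $\zeta_\eps'$.

\begin{proposition}\label{LS}
There are a real $\phi\in\chi\mathcal X$ and $\tau\in\R$ with $\norm{\phi-\zeta_\eps}_{\mathcal X}+\abs\tau=o(1)$ and
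\begin{equation}\label{LSeq}
\mathcal R(-a\phi)=-a^2\tau\chi\zeta'_\eps .
\end{equation}
Moreover, $\tau=0$ if and only if $\mathcal W(-a\phi)=0$. For fixed $\mu$, the number $\mathcal W(-a\phi)$ is continuous in $(\eps,\h)$.
\end{proposition}
\begin{proof}
By Proposition \ref{red}, it suffices to solve
\begin{equation}\label{fp}
\phi=\mathcal K\big[\tfrac32\phi^2+\tau\zeta'_\eps+a^{-2}\mathcal E(-a\chi\phi)\big],\qquad\eps\int(\phi-\zeta_\eps)\zeta_\eps'\,dx=0 .
\end{equation}
We claim that the right side of the first equation differs from $\mathcal K_0[\frac32\phi^2+\tau\zeta'_\eps]$ by $o(1)$ in $\mathcal X$, uniformly on bounded subsets of $\mathcal X\times\C$. The term containing $\mathcal E$ has norm at most $C\sup\br k\abs{\mathcal K}(\varpi+\eps^2)$, which is $o(1)$ by Proposition \ref{K}. That proposition also handles $\mathcal K-\mathcal K_0$ for $\abs k\ge k_*$. For $\abs k\le k_*$ this symbol is bounded, and $\br k\lambda/w\lesssim\eps\delta\abs{\log\eps}$. By Lemma \ref{conv}, $\phi^2$ and $\zeta_\eps'$ are $\preceq\eps^{-1}\abs{\log\delta}$. These frequencies therefore contribute $O(\delta\abs{\log\delta}\abs{\log\eps})=o(1)$. This proves the claim. By holomorphy, the derivative of the difference is also $o(1)$.

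Since $\zeta-\zeta''=\frac32\zeta^2$, the pair $(\zeta_\eps,0)$ solves the limiting problem. The linearization there is
\[
(\psi,\tau)\mapsto\Big(\psi-\mathcal K_0(3\zeta_\eps\psi+\tau\zeta_\eps'),\ \eps\int\psi\zeta'_\eps\,dx\Big).
\]
We show that it has a uniformly bounded inverse on $\mathcal X\times\C$. Consider it first on $W\times\C$, where $W$ is the Wiener algebra with norm $\|\hat\psi\|_{L^1}$. This norm is invariant under dilations, so we may take $\eps=1$. The operator is a compact perturbation of a Fredholm operator of index zero. An element of its kernel satisfies $\psi-\psi''-3\zeta\psi=\tau\zeta'$. Pairing with $\zeta'$ gives $\tau=0$. The bounded solutions of the resulting ODE are the multiples of $\zeta'$, so $\psi=0$. Hence the operator is invertible on $W\times\C$.

Now take data $(f,\tau_0)\in\mathcal X\times\C$. Since $\mathcal X$ embeds uniformly in $W$, the solution satisfies $\norm\psi_W+\abs\tau\lesssim\norm f_{\mathcal X}+\abs{\tau_0}$. Split $\mathcal K_0(3\zeta_\eps\psi)$ at $\abs k=L\eps$, with $L$ large and fixed. The high frequency part is an operator of norm $O(L^{-2})$ on both $W$ and $\mathcal X$. The low frequency part has $\mathcal X$ norm at most $C_L\norm\psi_W$, because $|\widehat{\zeta_\eps\psi}|\lesssim\eps^{-1}\norm\psi_W$. A Neumann series gives $\psi\in\mathcal X$ with a uniform bound.

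The contraction principle now yields a solution to \eqref{fp} that is unique in a small fixed ball about $(\zeta_\eps,0)$. It is real and lies within $o(1)$ of the center. By \eqref{Wdef} and \eqref{LSeq},
\[
\mathcal W(-a\phi)=-a^3\tau\int\phi_x\zeta'_\eps\,dx=-a^3\tau\big(\norm{\zeta'}_{L^2}^2+o(1)\big),
\]
which proves the equivalence. For fixed $\mu$, the cutoff $\chi$ is fixed, the spaces for nearby $\eps$ coincide with equivalent norms, and all of the maps above are continuous in $(\eps,\h)$. Hence so are the fixed points.
\end{proof}

\subsection{The sign of the drag}
Let $I_j=\int_\R\abs K^{j+1/2}|\hat\zeta(K)|^2\,dK$ and $c_0=\sqrt2\,\pi\rho I_0/\h_*^2$. Define
\begin{equation}\label{gam}
\gamma(\beta)=\frac{\h_*^2I_2}{\rho I_0}+\Big(\h_*-\frac{\gamma_3}{c_0}\Big)\Big(\beta-\frac13\Big).
\end{equation}
This function is affine, depends only on $\Pra$, and is positive at $\beta=1/3$.

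\begin{proposition}\label{sign}
If $\h=\h_*+t\eps^2$ with $\abs t\le T$, then $\mathcal W(-a\phi)=c_0\,\delta a^2\eps^2\big(t+\gamma(\beta)+o(1)\big)$.
\end{proposition}
\begin{proof}
Let $\xi=-a\phi$. We split \eqref{W2} into three ranges.

For $\abs k\le k_*$, \eqref{fp} gives $|\mathcal D\hat\xi|\lesssim a^2w/\lambda$. Since $\abs{\im Z}\le\abs{\mathcal D}$ and $\abs k\le\nu\lambda^2$, this range contributes at most
\[
C\abs a^3\int_{\abs k\le k_*}\abs k\frac{w^2}{\lambda^2}\,dk\lesssim\abs a^3\frac{\nu k_*}{(\eps\delta)^2}\lesssim\abs a^3\delta^2\abs{\log\eps}^2=o(\delta a^2\eps^2).
\]
For $\abs k\ge1$, Lemma \ref{Z} and \eqref{dom} bound the contribution by $C\sqrt\nu\,a^2\eps^{2N-2}=o(\delta a^2\eps^2)$. For $k_*\le\abs k\le1$ we have $Z_*=O(\eps^2/\abs s^2)$ and $1/\abs s=o(1)$, so \eqref{Zexp} gives
\[
k\im Z=(\nu\abs k/2)^{1/2}\big[k^2+\Gamma-1+o(k^2+\eps^2)\big].
\]
By \eqref{dom}, $|\eps\hat\phi(\eps K)-\hat\zeta(K)|\le o(1)\abs K^{-1/2}\br K^{-N}$. The square of this weight is integrable against $\abs K^{1/2}\br K^2$. Therefore
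\[
\mathcal W_2(\xi)=\sqrt2\,\pi\,\delta a^2\eps^2\big[I_2+\eps^{-2}(\Gamma-1)I_0+o(1)\big].
\]
Since $\phi=\chi\phi=\chi\zeta_\eps+o(1)$ in $\mathcal X$, Lemma \ref{cubic} shows that the remaining terms of \eqref{Wtaylor} sum to $-\delta a^3(\gamma_3+o(1))$. Finally, $M=(1+a)\h$, so \eqref{Gamma} gives $\eps^{-2}(\Gamma-1)=\rho\h_*^{-2}\big(t+(\beta-1/3)\h_*\big)+o(1)$. Collecting terms yields the claim.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=2\abs{\gamma(\beta)}+1$. By Propositions \ref{LS} and \ref{sign}, $\mathcal W(-a\phi)$ is continuous in $t$ and vanishes at some $t=-\gamma(\beta)+o(1)$. There $\tau=0$, so $X(-a\phi)$ solves \eqref{flat} and $\mathcal S=0$. The estimate \eqref{profile} follows from $\norm{\phi-\zeta_\eps}_{\mathcal X}=o(1)$ and \eqref{etaxi}. In particular $\eta\not\equiv0$.

It remains to check regularity, with the parameters fixed. The functions $\nabla Y$, $\nabla\vartheta$, and $\omega$ have $N-2$ derivatives in $x$ in $(L^2\cap L^\infty)(\R;C[0,1])$. The same holds for $\nabla\omega$ with $L^1(0,1)$ in place of $C[0,1]$. The vorticity equation gives $\partial_z(A\nabla\omega)_2=\nu^{-1}\omega_x-\partial_x(A\nabla\omega)_1$, so $\nabla\omega$ is continuous in $z$, at the cost of one $x$ derivative. The three interior equations of \eqref{flat} may now be solved for $Y_{zz}$, $\omega_{zz}$, and $\vartheta_{zz}$. Each further $z$ derivative costs a bounded number of $x$ derivatives. For $N$ large, then, $Y$, $\omega$, and $\vartheta$ lie in $H^{r+3}\cap W^{r+3,\infty}$. The pressure lies in $H^r$ because $p_2$ and its surface value do. Since $\nabla Y$ is small, $(x,z)\mapsto(x,z+Y)$ is a diffeomorphism onto $\Omega$, and we obtain the asserted solution to \eqref{nsf}.
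\end{proof}

\begin{proof}[Proof of Theorem \ref{flux}]
Fix $\mu$ and $\h=\h_*-\gamma(\beta)\eps^2$. We apply the construction with a wavenumber $\eps'\in[(1-\iota)\eps,(1+\iota)\eps]$, where $\iota>0$ is small in terms of $\varkappa$. The pairs $(\eps',\mu)$ satisfy \eqref{adm} up to factors of $2$. In Proposition \ref{sign} we have $t+\gamma(\beta)=\gamma(\beta)(1-(\eps/\eps')^2)$. For small $\eps$ the drag therefore has opposite signs at the two endpoints, and it vanishes at some $\eps'$ between them. As $\iota$ is arbitrary, we may take $\eps'=\eps(1+o(1))$. The rest of the proof is as above. The last assertions follow by letting $\eps$ range over a short interval on which the first condition in \eqref{adm} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Now $\eps$ is fixed and $\nu,\delta\to0$, while $X$ stays bounded in $\mathbb X$. By \eqref{dom}, the quantities $\|\widehat{\nabla Y}\|_\infty$ and $\norm{\hat\omega}_1$ are dominated by a fixed function that is integrable against $\br k^{N-2}$. Thus $\eta$ is bounded in $C^3$, $\partial_x\nabla Y$ is bounded, and $\omega$ is bounded in $L_x^\infty L^1_z$. The first equation of \eqref{flat} then bounds $Y_{zz}$ in $L^\infty_xL^1_z$. Along a subsequence, $\eta$ converges in $C^2_{loc}$, $Y$ converges locally uniformly, and $\nabla Y$ converges boundedly and in $L^1_{loc}$. After a change of variables, this gives the convergence of the velocities. By \eqref{profile}, the limiting surface is not flat.

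We have $\nu w\le\delta\br{k/\eps}^{-N}$ and $\int w/\lambda^2\to0$. Hence $\nu A\nabla\omega\to0$ in $L^\infty_xL^1_z$, and $\nu q_x$ and $\Theta$ tend to zero uniformly. For $k\ne0$, the vorticity equation shows that $\hat\omega(k)\to0$ as a distribution in $z$. By dominated convergence, $\omega\to0$ in distributions. The limit therefore satisfies $\partial_z(q^2/2)=v_x$. It follows that $Y\in W^{2,\infty}$ and that the stream function is harmonic, so the flow is irrotational.

Passing to the limit in \eqref{S2} shows that
\[
\g\eta-\g\beta H+\int_0^1\Big(\frac{q^2-1}2+zv_x\Big)dz=\g\eta-\g\beta H+\frac{q^2-1}2\Big|_{z=1}
\]
is constant in $x$. The left side has an integrable Fourier transform, so the constant is zero. This is Bernoulli's condition for a gravity-capillary wave of speed $c$ and Bond number $\beta$. The Fourier bounds also show that $\eta$ and $\nabla Y$ vanish at infinity.
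\end{proof}

\end{document}
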